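\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dps}{(-\Delta_p)^s}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of H\"older gradient estimates]{A short proof of the H\"older gradient estimates for $(s,p)$-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\hypersetup{hidelinks}
\begin{document}
\setlength{\emergencystretch}{2em}

\begin{abstract}
Giovagnoli and Jesus showed that weak solutions of $\dps u=f$, with $p\geq2$, have H\"older continuous gradients if $f\in L^q$ and $p<(1-d/q)/(1-s)$, or if $f\in C^{0,\gamma}$ and $p<(1+\gamma)/(1-s)$. We give a simpler proof of both results. From the regularity theory of the equation it uses only the statement of the $C^{1,\alpha}$ theorem for $f=0$.
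\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq1$, $0<s<1$ and $p\geq2$. This note is about the interior regularity of weak solutions of
\begin{equation}\label{eq:main}
 \dps u=f\quad\text{in }B_2\subset\R^d,
\end{equation}
where
\[
 \dps u(x)=\operatorname{PV}\int_{\R^d}\frac{J_p(u(x)-u(y))}{|x-y|^{d+sp}}\dd y,
 \qquad J_p(t)=|t|^{p-2}t.
\]
Exterior values are measured by
\[
 \Tail_{p-1,\lambda}(v;x_0,R)
 =\left(\int_{B_R(x_0)^c}\frac{|v(y)|^{p-1}}{|y-x_0|^{d+\lambda}}\dd y\right)^{1/(p-1)},
\]
with $x_0$ dropped from the notation if $x_0=0$. For $\lambda\in\{sp,sp+1\}$, we call $\alpha_0\in(0,1)$ \emph{$\lambda$-admissible} if there is a constant $C$ such that all weak solutions of $\dps v=0$ in $B_2$ satisfy
\begin{equation}\label{eq:homogeneous}
 \|v\|_{C^{1,\alpha_0}(B_1)}\leq C\left(\|v\|_{L^\infty(B_2)}+\Tail_{p-1,\lambda}(v;2)\right).
\end{equation}
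The theorem of Giovagnoli, Jesus and Silvestre \cite{GJS} says that an $sp$-admissible exponent exists when $p<2/(1-s)$. From it we deduce the two main theorems of Giovagnoli and Jesus \cite{GJ}. In the first one, $d/q$ means $0$ if $q=\infty$.

\begin{theorem}\label{t:measurable}
Let $1<q\leq\infty$ and $2\leq p<(1-d/q)/(1-s)$. If $f\in L^q(B_2)$, then every weak solution $u\in W^{s,p}_{\mathrm{loc}}(B_2)\cap L^{p-1}_{sp}(\R^d)$ of \eqref{eq:main} belongs to $C^{1,\alpha}(B_1)$, with
\begin{equation}\label{eq:measurable}
 \|u\|_{C^{1,\alpha}(B_1)}\leq C\left(\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)+\|f\|_{L^q(B_2)}^{1/(p-1)}\right)
\end{equation}
for some $\alpha>0$ and $C$ depending only on $d,s,p,q$. For every $sp$-admissible $\alpha_0$, this holds with
\[
 \alpha=\frac{\alpha_0\eta_q}{1+\alpha_0+\eta_q},\qquad\text{where }\ \eta_q=\frac{sp-d/q}{p-1}-1>0.
\]
\end{theorem}

\begin{theorem}\label{t:holder}
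Let $0<\gamma\leq1$ and $2\leq p<(1+\gamma)/(1-s)$. If $f\in C^{0,\gamma}(B_2)$, then every weak solution $u\in W^{s,p}_{\mathrm{loc}}(B_2)\cap L^{p-1}_{sp}(\R^d)$ of \eqref{eq:main} belongs to $C^{1,\alpha}(B_1)$, with
\begin{equation}\label{eq:holder}
 \|u\|_{C^{1,\alpha}(B_1)}\leq C\left(\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)+\|f\|_{C^{0,\gamma}(B_2)}^{1/(p-1)}\right)
\end{equation}
for some $\alpha>0$ and $C$ depending only on $d,s,p,\gamma$. For every $(sp+1)$-admissible $\alpha_0$, and if $sp>p-1$ also for every $sp$-admissible $\alpha_0$, this holds with
\begin{equation}\label{eq:exponent}
 \alpha=\frac{\alpha_0\eta_\gamma}{1+\alpha_0+\eta_\gamma},\qquad\text{where }\ \eta_\gamma=\frac{sp+\gamma}{p-1}-1>0.
\end{equation}
If $sp=p-1$ and $\alpha_0$ is $sp$-admissible, it holds with every exponent smaller than \eqref{eq:exponent}.
\end{theorem}

\begin{remark}
In \cite{GJ}, the number $\alpha_0$ in \eqref{eq:exponent} is described as an exponent of the homogeneous estimate. The one used in the proof there comes from \cite[Lemma 5.1]{GJ}, and it is $(sp+1)$-admissible. So Theorem~\ref{t:holder} recovers the exponent obtained in \cite{GJ}, while our proof that some $\alpha>0$ exists is independent of that lemma. When $sp\leq p-1$, neither that argument nor ours gives \eqref{eq:exponent} for an arbitrary $sp$-admissible $\alpha_0$.
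\end{remark}

\medskip
\noindent\textbf{Known literature. }Both ranges of $p$ are optimal, see \cite[Remark 1.3]{GJ}. The proofs in \cite{GJ} start from the almost Lipschitz estimate of Brasco, Lindgren and Schikorra \cite{BLS} for $L^q$ data, and from the Lipschitz estimate of Biswas and Sen \cite{BS}, which extends that of Biswas and Topp \cite{BT}, for H\"older data. For Theorem~\ref{t:holder} they also require going through the three stages of the proof in \cite{GJS} again, to allow a constant source and a tail of order $sp+1$. Biswas, Roy and Sen \cite[Theorem 5.3]{BRS} adapt the same proof to Lipschitz sources. Li and Zhang \cite{LZ} obtain gradient potential estimates for $sp>p-1$ by combining \cite{GJS} with a linear Schauder theory. Sharp moduli of continuity at $sp=p-1$ are found in \cite{X}, and the homogeneous equation with $p<2$ is studied in \cite{Z}.

\medskip
\noindent\textbf{Description of the argument. }We keep the basic scheme of \cite{GJ}, which is to compare $u$ with a replacement in a ball of radius $R$ and to use the result in a much smaller ball of radius $r$. The relation between the two radii is also theirs. There are four changes.

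First, no preliminary regularity of $u$ is needed. We carry the unknown quantity $r^{-1}\osc_{B_r}u$ through the comparison. It is independent of $r$ for affine functions, so for $u$ it grows by at most a factor $1+Cr^\alpha$ when $r$ is halved, and it stays bounded. One pass then gives the final exponent. Summing errors over scales to bound a slope is familiar from potential estimates \cite{DM,LZ}.

Second, we prove the comparison estimate of \cite[Lemma 3.1]{GJ} by a version of Stampacchia's method \cite{St} that only uses the interaction between two level sets. It needs no Sobolev inequality and no distinction between $sp<d$, $sp=d$ and $sp>d$.

Third, we cancel the constant $f(x_0)$ by changing $u$ on a distant ball, so that every replacement solves the homogeneous equation. The effect of such a change on the operator is well known, see \cite{IMS}.

These three steps prove Theorem~\ref{t:measurable}, and Theorem~\ref{t:holder} for $sp\geq p-1$. For $sp<p-1$ an $(sp+1)$-admissible exponent is needed, and the fourth change is a direct proof that one exists. We evaluate the differentiated equation at two points where a weighted H\"older quotient of the gradient is largest. This is in the spirit of the method of Ishii and Lions \cite{IL,BT}, with a small exponent as in \cite{Sil}. The form of the differentiated equation, and the idea of stopping along a ray while the kernel is still nondegenerate, are taken from \cite{GJS}.

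\section{Preliminaries}\label{s:preli}

The space $L^{p-1}_{sp}(\R^d)$ consists of the functions with $\int_{\R^d}|v|^{p-1}(1+|y|)^{-d-sp}\dd y<\infty$. We write $\delta v=v(x)-v(y)$. A function $u\in W^{s,p}_{\mathrm{loc}}(\Omega)\cap L^{p-1}_{sp}(\R^d)$ is a weak solution of $\dps u=f$ in $\Omega$ if
\begin{equation}\label{eq:weak}
 \frac12\iint_{\R^d\times\R^d}\frac{J_p(\delta u)\,\delta\varphi}{|x-y|^{d+sp}}\dd x\dd y=\int_\Omega f\varphi\dd x
 \qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
For a ball $B\Subset\Omega$, let $W_0^{s,p}(B)$ be the space of functions in $W^{s,p}(\R^d)$ that vanish outside $B$. By dilation and mollification, \eqref{eq:weak} extends to bounded $\varphi\in W_0^{s,p}(B)$. We also use the elementary inequality
\begin{equation}\label{eq:monotone}
 J_p(a)-J_p(b)\geq2^{2-p}(a-b)^{p-1}\qquad\text{for }a\geq b.
\end{equation}
Suprema and oscillations are understood in the essential sense.

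We quote three results. The first is \cite[Theorem 1.1]{GJS}.

\begin{theorem}\label{t:GJS}
Let $2\leq p<2/(1-s)$. There are $\alpha_0\in(0,1)$ and $C$, depending only on $d,s,p$, such that every weak solution of $\dps v=0$ in $B_2$ belongs to $C^{1,\alpha_0}(B_1)$ and satisfies \eqref{eq:homogeneous} with $\lambda=sp$.
\end{theorem}

By translation and scaling, solutions of the homogeneous equation in any open set are then locally $C^{1,\alpha_0}$. The second result follows from the direct method, see \cite[Proposition 2.12]{BLS}.

\begin{lemma}\label{l:replacement}
Let $u\in W^{s,p}_{\mathrm{loc}}(B_2)\cap L^{p-1}_{sp}(\R^d)$ and let $B\Subset B_2$ be a ball. There is a weak solution $h$ of $\dps h=0$ in $B$ with $u-h\in W_0^{s,p}(B)$.
\end{lemma}

We call $h$ the replacement of $u$ in $B$. The third result is Campanato's characterization of H\"older spaces \cite{Cam}.

\begin{lemma}\label{l:campanato}
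Let $0<\alpha<1$ and $|u|\leq1$ in $B_2$. Suppose that $\inf_\ell\|u-\ell\|_{L^\infty(B_r(x_0))}\leq Nr^{1+\alpha}$ for all $x_0\in B_1$ and $0<r\leq1/2$, where $\ell$ ranges over affine functions. Then $u$ has a representative with $\|u\|_{C^{1,\alpha}(B_1)}\leq C(d,\alpha)(1+N)$.
\end{lemma}

\section{Comparison with the homogeneous replacement}\label{s:comparison}

The estimate below is the case of \cite[Lemma 3.1]{GJ} that we need. In place of the Sobolev inequality, our proof uses the following fact (compare \cite[Lemma 6.1]{DPV}). If $A\subset\R^d$ and $|A|\leq m$, then
\begin{equation}\label{eq:complement}
 \int_{A^c}\frac{\dd y}{|x-y|^{d+sp}}\geq c\,m^{-sp/d}\qquad\text{for every }x\in\R^d.
\end{equation}
Indeed, at least half of the ball with center $x$ and volume $2m$ lies outside $A$.

\begin{lemma}\label{l:comparison}
Let $\max\{1,d/(sp)\}<q\leq\infty$ and $f\in L^q(B_2)$. Let $u$ be a weak solution of \eqref{eq:main}, and let $h$ be its replacement in $B=B_R(x_0)\Subset B_2$. Then
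\[
 \|u-h\|_{L^\infty(B)}\leq C(d,s,p,q)\left(R^{sp-d/q}\|f\|_{L^q(B)}\right)^{1/(p-1)}.
\]
\end{lemma}

\begin{proof}
Put $w=u-h$, $A_k=\{w>k\}$ and $\kappa=sp/d-1/q>0$, and fix $F>\|f\|_{L^q(B)}$. Let $0\leq l<k$ and suppose that $|A_l|\leq m$. Test both equations with $\psi=\min\{(w-k)_+/\varepsilon,1\}$ and subtract. The integrand $(J_p(\delta u)-J_p(\delta h))\delta\psi$ is nonnegative, so we may keep only the pairs with one point $x\in A_k$ and the other point $y\notin A_l$. For these, $\delta w\geq k-l$ and $\delta\psi=\psi(x)$. By \eqref{eq:monotone} and \eqref{eq:complement}, letting $\varepsilon\to0$,
\[
 (k-l)^{p-1}m^{-sp/d}|A_k|\leq C\int_{A_k}|f|\dd x\leq CF|A_k|^{1-1/q}.
\]
If $|A_k|>m/2$, this forces $(k-l)^{p-1}\leq2CFm^\kappa$. Hence
\[
 |A_l|\leq m\quad\Longrightarrow\quad|A_k|\leq m/2\quad\text{for }k=l+(3CFm^\kappa)^{1/(p-1)}.
\]
We start from $|A_0|\leq|B|$ and apply this with $m=2^{-j}|B|$ for $j=0,1,2,\dots$. It follows that, almost everywhere,
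\[
 w\leq\sum_{j\geq0}\bigl(3CF\,2^{-j\kappa}|B|^\kappa\bigr)^{1/(p-1)}=C'\bigl(FR^{sp-d/q}\bigr)^{1/(p-1)}.
\]
Let $F\downarrow\|f\|_{L^q(B)}$, and argue in the same way for $-u$.
\end{proof}

\begin{remark}\label{r:normalization}
The assumptions of either main theorem imply $p<2/(1-s)$, so Lemma~\ref{l:comparison} and Theorem~\ref{t:GJS} show that $u$ is locally bounded in $B_2$. It is therefore enough to prove \eqref{eq:measurable} and \eqref{eq:holder} when their right-hand sides are finite. Applying these estimates in smaller balls then gives $u\in C^{1,\alpha}(B_1)$ in general. Since the operator is homogeneous of degree $p-1$, we may and do assume that the sum in parentheses is at most $1$.
\end{remark}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimates for \texorpdfstring{$L^q$}{Lq} data}\label{s:measurable}

Both theorems will follow from the next proposition, in which $u$ is not required to be continuous or to solve an equation.

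\begin{proposition}\label{p:transfer}
Let $\lambda\in\{sp,sp+1\}$, let $\alpha_0$ be $\lambda$-admissible, and let $\eta,L>0$. Assume that $\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)\leq1$, and that for all $x_0\in B_1$ and $0<R\leq1$ there is a weak solution $h$ of $\dps h=0$ in $B_R(x_0)$ with
\begin{equation}\label{eq:approximation}
 \|u-h\|_{L^\infty(B_R(x_0))}\leq LR^{1+\eta},\qquad\Tail_{p-1,\lambda}(u-h;x_0,R)\leq L.
\end{equation}
If $\lambda>p-1$, then $\|u\|_{C^{1,\alpha}(B_1)}\leq C$, where $\alpha=\alpha_0\eta/(1+\alpha_0+\eta)$ and $C$ is independent of $u$. If $\lambda=p-1$, the same is true for every smaller exponent.
\end{proposition}

\begin{proof}
Let $\lambda>p-1$. Fix $x_0\in B_1$, write $D_r=B_r(x_0)$, and for $0<r\leq1$ set
\[
 M(r)=1+\sup_{r\leq\rho\leq1}\frac1\rho\osc_{D_\rho}u,\qquad
 E(r)=\inf_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(D_r)}.
\]
The function $M$ is finite and nonincreasing, and $M(1/2)\leq5$.

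\emph{Step 1: $M$ controls $E$.} Given $R\leq1$, take $h$ as in \eqref{eq:approximation} and let $k$ be the mean of $u$ in $D_R$. Then $|k|\leq1$, and $|u(y)-k|\leq M(R)\max\{R,|y-x_0|\}$ for almost every $y\in D_1$. The normalization of $u$ and the second bound in \eqref{eq:approximation} give
\begin{equation}\label{eq:tail}
 \int_{D_R^c}\frac{|h(y)-k|^{p-1}}{|y-x_0|^{d+\lambda}}\dd y
 \leq C+CM(R)^{p-1}\int_R^1t^{p-2-\lambda}\dd t\leq CM(R)^{p-1}R^{p-1-\lambda}.
\end{equation}
Thus $H(z)=(h(x_0+Rz/2)-k)/R$ solves the homogeneous equation in $B_2$ and satisfies
\[
 \|H\|_{L^\infty(B_2)}+\Tail_{p-1,\lambda}(H;2)\leq CM(R).
\]
By \eqref{eq:homogeneous}, $\|H\|_{C^{1,\alpha_0}(B_1)}\leq CM(R)$. Taking for $\ell$ the first order Taylor polynomial of $h$ at $x_0$, we get
\[
 E(r)\leq LR^{1+\eta}+CM(R)R^{-\alpha_0}r^{1+\alpha_0}\qquad\text{for }r\leq R/2.
\]
Given $r\leq1/2$, choose $R=(2r)^{(1+\alpha_0)/(1+\alpha_0+\eta)}\in[2r,1]$. Then $R^{1+\eta}=R^{-\alpha_0}(2r)^{1+\alpha_0}=(2r)^{1+\alpha}$, so
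\begin{equation}\label{eq:excess}
 E(r)\leq C_1M(r)\,r^{1+\alpha}.
\end{equation}

\emph{Step 2: $M$ is bounded.} For an affine function $\ell$, the number $\rho^{-1}\osc_{D_\rho}\ell$ does not depend on $\rho$. Therefore, for $r/2\leq\rho\leq r$,
\[
 \frac1\rho\osc_{D_\rho}u\leq\frac1r\osc_{D_r}u+\frac{2E(r)}r+\frac{2E(r)}\rho\leq\frac1r\osc_{D_r}u+\frac{6E(r)}r.
\]
With \eqref{eq:excess}, this gives $M(r/2)\leq(1+6C_1r^\alpha)M(r)$ for $r\leq1/2$, and hence
\[
 \sup_{0<r\leq1}M(r)\leq5\prod_{j\geq1}\bigl(1+6C_12^{-j\alpha}\bigr)<\infty.
\]
Now \eqref{eq:excess} reads $E(r)\leq Cr^{1+\alpha}$, and Lemma~\ref{l:campanato} applies.

If $\lambda=p-1$, the last bound in \eqref{eq:tail} acquires a factor $1+\log(1/R)$. Then \eqref{eq:excess} holds with any smaller exponent in place of $\alpha$, and Step 2 is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measurable}]
The assumption on $p$ means that $sp-d/q>p-1$. In particular $sp>p-1$ and $q>d/(sp)$. Let $h$ be the replacement of $u$ in $B_R(x_0)$. By Lemma~\ref{l:comparison}, $\|u-h\|_{L^\infty(B_R(x_0))}\leq CR^{1+\eta_q}$, while $u-h=0$ outside this ball. Apply Proposition~\ref{p:transfer} with $\lambda=sp$ and $\eta=\eta_q$. An $sp$-admissible exponent exists by Theorem~\ref{t:GJS}.
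\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimates for H\"older data}\label{s:holder}

When $sp<p-1$, Proposition~\ref{p:transfer} requires an $(sp+1)$-admissible exponent. The next two results provide one, and they are not needed when $sp\geq p-1$. In both of them we assume that
\[
 \sigma:=sp-p+2\in(0,1).
\]
Fix $\chi\in C_c^\infty(B_{1/4})$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1/8}$. To a function $w$ we associate the kernel
\[
 K(x,z)=\chi(z-x)\frac{|w(x)-w(z)|^{p-2}}{|x-z|^{d+sp}},
\]
where the numerator is $1$ if $p=2$. We first differentiate the equation at a contact point.

\begin{lemma}\label{l:contact}
Let $w\in C^1(\overline{B_{1/2}(x)})$ be a weak solution of $\dps w=0$ in $B_{1/2}(x)$, with
\begin{equation}\label{eq:Lambda}
 \|w\|_{C^1(B_{1/2}(x))}+\int_{\R^d}\frac{|w(z)|^{p-1}}{(1+|z-x|)^{d+sp+1}}\dd z\leq\Lambda.
\end{equation}
Let $e\in\R^d$, and let $\phi$ be continuous in $\overline{B_{1/2}(x)}$ and Lipschitz near $x$. If $e\cdot\nabla w-\phi$ attains its maximum over this ball at $x$, then
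\[
 \int e\cdot\bigl(\nabla w(x)-\nabla w(z)\bigr)K(x,z)\dd z\leq C(d,s,p,\Lambda)\,|e|.
\]
\end{lemma}

\begin{proof}
Since $sp<p-1$, the integral defining $\dps w$ converges absolutely and is continuous in $B_{1/2}(x)$. So it vanishes at every point of this ball. Split it as $I+O$, where
\[
 I(\xi)=\int\chi(\zeta)\frac{J_p(w(\xi)-w(\xi+\zeta))}{|\zeta|^{d+sp}}\dd\zeta,\qquad
 O(\xi)=\int(1-\chi(z-\xi))\frac{J_p(w(\xi)-w(z))}{|z-\xi|^{d+sp}}\dd z.
\]
Put $X=1+|w(z)|$ and $Y=1+|z-x|$. Differentiating under the integral sign, we find in $B_{1/8}(x)$ that
\[
 |\nabla O|\leq C\int\left(\frac{X^{p-2}}{Y^{d+sp}}+\frac{X^{p-1}}{Y^{d+sp+1}}\right)\dd z\leq C.
\]
Here we used $X^{p-2}\leq X^{p-1}/Y+Y^{p-2}$ and $sp>p-2$. Thus $I=-O$ has Lipschitz constant at most $C$ in $B_{1/8}(x)$.

As $\tau\downarrow0$, the quotients $w_\tau=(w(\cdot+\tau e)-w)/\tau$ converge to $e\cdot\nabla w$ uniformly in $\overline{B_{1/3}(x)}$. Let $\xi_\tau$ maximize $w_\tau-\phi-|\cdot-x|^2$ in this ball. Then $\xi_\tau\to x$, and for small $\tau$ and $|\zeta|\leq1/4$ we have $w_\tau(\xi_\tau)-w_\tau(\xi_\tau+\zeta)\geq-C'|\zeta|$, with $C'$ independent of $\tau$. Moreover,
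\[
 C|e|\geq\frac{I(\xi_\tau+\tau e)-I(\xi_\tau)}\tau
 =\int\chi(\zeta)\bigl(w_\tau(\xi_\tau)-w_\tau(\xi_\tau+\zeta)\bigr)\frac{k_\tau(\zeta)}{|\zeta|^{d+sp}}\dd\zeta,
\]
where $k_\tau(\zeta)$ is the mean of $J_p'$ between the values of $w-w(\cdot+\zeta)$ at $\xi_\tau$ and at $\xi_\tau+\tau e$. We have $0\leq k_\tau(\zeta)\leq C|\zeta|^{p-2}$ and $k_\tau(\zeta)\to(p-1)|w(x)-w(x+\zeta)|^{p-2}$. The integrands are bounded below by a fixed multiple of $-\chi(\zeta)|\zeta|^{1-d-\sigma}$, which is integrable because $\sigma<1$. Fatou's lemma gives the result.
\end{proof}

\begin{proposition}\label{p:tail}
If $p-2<sp<p-1$, there is an $(sp+1)$-admissible exponent $\beta=\beta(d,s,p)$.
\end{proposition}

\begin{proof}
Let $\dps v=0$ in $B_2$, with $\|v\|_{L^\infty(B_2)}+\Tail_{p-1,sp+1}(v;2)\leq1$. From Theorem~\ref{t:GJS} we take only the qualitative fact that $v\in C^{1,\alpha_0}(\overline{B_{3/2}})$. Let $0<\beta<\min\{\alpha_0,\sigma/(2p)\}$, to be fixed at the end. The constants $c$ and $C$ below depend on $d,s,p$, but not on $\beta$.

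\emph{Step 1: an extremal pair.} Set
\[
 N=\sup_{\substack{x,y\in\overline{B_{3/2}}\\x\neq y}}\Bigl(\frac32-\max\{|x|,|y|\}\Bigr)^{1+\beta}\,\frac{|\nabla v(x)-\nabla v(y)|}{|x-y|^\beta}.
\]
Since $[\nabla v]_{C^{0,\beta}(B_1)}\leq4N$ and $|v|\leq1$, it suffices to bound $N$, and we may assume $N\geq4$. As $\beta<\alpha_0$, the supremum is attained at some pair $\bar x\neq\bar y$. Define
\[
 \rho=\tfrac32-\max\{|\bar x|,|\bar y|\},\qquad w(z)=\frac{v(\rho z)}N,\qquad x=\frac{\bar x}\rho,\qquad y=\frac{\bar y}\rho,\qquad r=|x-y|.
\]
Then $|\nabla w(x)-\nabla w(y)|=r^\beta$, and for $0\leq t\leq1/2$,
\begin{equation}\label{eq:extremal}
 |\nabla w(z)-\nabla w(z')|\leq\frac{|z-z'|^\beta}{(1-t)^2}\qquad\text{whenever }z,z'\in\overline{B_t(x)}\cup\overline{B_t(y)}.
\end{equation}
Also $|w|\leq1/N$ in $B_1(x)\cup B_1(y)$. Taylor's formula on segments of length $N^{-1/2}$ therefore gives
\[
 |\nabla w(x)|,\ |\nabla w(y)|\leq2N^{-1/2}+4N^{-\beta/2}\leq6N^{-\beta/2}.
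\]
In particular $r^\beta\leq12N^{-\beta/2}$. So it is enough to bound $r$ from below, and we may assume $r\leq10^{-3}$.

We have $|\nabla w|\leq10$ in $B_{1/2}(x)\cup B_{1/2}(y)$, and the integral in \eqref{eq:Lambda} equals
\[
 N^{1-p}\rho^{sp+1}\int_{\R^d}\frac{|v(z)|^{p-1}}{(\rho+|z-\bar x|)^{d+sp+1}}\dd z\leq C.
\]
Thus \eqref{eq:Lambda} holds at $x$, and likewise at $y$, with $\Lambda=\Lambda(d,s,p)$. Exchanging the two points if necessary, assume that $a:=|\nabla w(x)|\geq|\nabla w(y)|$. Then $a\geq r^\beta/2$, and \eqref{eq:extremal} gives
\begin{equation}\label{eq:growth}
 |w(z)-w(\xi)|\leq at\bigl(1+8(t/r)^\beta\bigr)\qquad\text{for }\xi\in\{x,y\}\text{ and }t=|z-\xi|\leq1/2.
\end{equation}
We shall estimate from both sides the sum $\Gamma(x)+\Gamma(y)$, where
\[
 \Gamma(\xi)=\int|\nabla w(z)-\nabla w(\xi)|^2K(\xi,z)\dd z.
\]

\emph{Step 2: the upper bound.} Let $e=\nabla w(x)-\nabla w(y)$ and $\phi(z)=|z-y|^{2\beta}(1-|z-x|)^{-4}$. By \eqref{eq:extremal}, $|\nabla w(z)-\nabla w(y)|^2\leq\phi(z)$ in $\overline{B_{1/2}(x)}$, with equality at $z=x$. Expanding the square,
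\begin{equation}\label{eq:square}
 |\nabla w(z)-\nabla w(x)|^2\leq2e\cdot\bigl(\nabla w(x)-\nabla w(z)\bigr)+\phi(z)-\phi(x).
\end{equation}
In particular $2e\cdot\nabla w-\phi$ has a maximum at $x$, so Lemma~\ref{l:contact} applies. For $t=|z-x|\leq1/4$, the inequality $X^{2\beta}-1\leq2\beta X^{2\beta}\log X$ with $X=1+t/r$, and the bound \eqref{eq:growth}, give respectively
\begin{align*}
 \phi(z)-\phi(x)&\leq Cr^{2\beta}(1+t/r)^{2\beta}\bigl(\beta\log(1+t/r)+t\bigr),\\
 K(x,z)&\leq Ca^{p-2}(1+t/r)^{\beta(p-2)}\,t^{-d-\sigma}.
\end{align*}
Integrate \eqref{eq:square} against $K(x,\cdot)$. Since $|e|\leq1$, $\beta p\leq\sigma/2$ and $0<\sigma<1$,
\[
 \Gamma(x)\leq C+Ca^{p-2}r^{2\beta}\int_0^1\Bigl(1+\frac tr\Bigr)^{\sigma/2}\,\frac{\beta\log(1+t/r)+t}{t^{1+\sigma}}\dd t
 \leq C+Ca^{p-2}r^{2\beta}\bigl(\beta r^{-\sigma}+r^{-\sigma/2}\bigr).
\]
The first term can be absorbed in the second, because $a^{p-2}r^{2\beta}\geq cr^{\beta p}\geq cr^{\sigma/2}$. The same argument applies at $y$, and so
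\begin{equation}\label{eq:upper}
 \Gamma(x)+\Gamma(y)\leq C\bigl(\beta+r^{\sigma/2}\bigr)a^{p-2}r^{2\beta-\sigma}.
\end{equation}

\emph{Step 3: the lower bound.} Let $\theta$ be a unit vector with $\theta\cdot\nabla w(x)\geq a/2$. Put $z=x+t\theta$ and $g(t)=w(z)-w(x)$, so that $g'(0)\geq a/2$. Let $\tau$ be the largest number in $(0,80r]$ such that $g(t)\geq at/4$ on $[0,\tau]$. We claim that
\begin{equation}\label{eq:ray}
 \int_{\tau/2}^\tau\sum_{\xi\in\{x,y\}}|\nabla w(z)-\nabla w(\xi)|^2K(\xi,z)\,t^{d-1}\dd t\geq c\,a^{p-2}r^{2\beta-\sigma}.
\end{equation}
The cutoff $\chi$ equals $1$ in this integral, since $81r<1/8$.

Suppose that $\tau<80r$. Then $g(\tau)=a\tau/4$ and $g(\tau/2)\geq a\tau/8$, so the mean of $g'$ over $[\tau/2,\tau]$ is at most $a/4$. By Jensen's inequality, the mean of $|\nabla w(z)-\nabla w(x)|^2$ over this interval is at least $a^2/16\geq r^{2\beta}/64$. On the same interval $g\geq a\tau/8$, so $K(x,z)\geq ca^{p-2}\tau^{-d-\sigma}$. The term $\xi=x$ alone then gives \eqref{eq:ray}.

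Suppose instead that $\tau=80r$. For $t\in[40r,80r]$ we have $w(z)-w(x)\geq10ar$, while $|w(x)-w(y)|\leq9ar$ by \eqref{eq:growth}. Hence both $K(x,z)$ and $K(y,z)$ are at least $ca^{p-2}r^{-d-\sigma}$. Since
\[
 |\nabla w(z)-\nabla w(x)|^2+|\nabla w(z)-\nabla w(y)|^2\geq\tfrac12|e|^2=\tfrac12r^{2\beta},
\]
we obtain \eqref{eq:ray} again.

The directions $\theta$ fill a fixed fraction of the unit sphere, also when $d=1$. Integrating \eqref{eq:ray} in $\theta$ and comparing with \eqref{eq:upper}, we find $c\leq C(\beta+r^{\sigma/2})$. Fix $\beta$ so small that $C\beta\leq c/2$. Then $r$ is bounded below in terms of $d,s,p$, as required.
\end{proof}

It remains to construct the approximations \eqref{eq:approximation} for a H\"older source.

\begin{proof}[Proof of Theorem~\ref{t:holder}]
The assumption on $p$ means that $sp+\gamma>p-1$, so $sp>p-2$. Fix $x_0\in B_1$ and $0<R\leq1$, and define $b\in\R$ by $|B_1|J_p(b)=f(x_0)$. For $n\geq4$, let $U_n=B_1(ne_1)$ and $b_n=b\,n^{(d+sp)/(p-1)}$. Let $u_n$ equal $b_n$ in $U_n$ and $u$ elsewhere. Since $U_n$ is at positive distance from $B_2$, \eqref{eq:weak} shows that $\dps u_n=f+g_n$ in $B_2$, where
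\[
 g_n(x)=\int_{U_n}\frac{J_p(u(x)-b_n)}{|x-y|^{d+sp}}\dd y-\int_{U_n}\frac{J_p(u(x)-u(y))}{|x-y|^{d+sp}}\dd y.
\]
As $n\to\infty$, the first integral tends to $-f(x_0)$ uniformly in $B_2$, because $|u(x)|\leq1$ and $|x-y|/n\to1$ uniformly. The second tends to $0$ uniformly, because $u\in L^{p-1}_{sp}(\R^d)$. We can therefore choose $n$ so that $|f+g_n|\leq2R^\gamma$ in $B_R(x_0)$.

Let $h$ be the replacement of $u_n$ in $B_R(x_0)$. Lemma~\ref{l:comparison} with $q=\infty$ gives
\[
 \|u-h\|_{L^\infty(B_R(x_0))}\leq CR^{(sp+\gamma)/(p-1)}=CR^{1+\eta_\gamma}.
\]
Outside $B_R(x_0)$, the functions $u$ and $h$ differ only in $U_n$. For $\lambda\in\{sp,sp+1\}$ this gives
\[
 \Tail_{p-1,\lambda}(u-h;x_0,R)\leq C\bigl(|b|+\Tail_{p-1,sp}(u;2)\bigr)\leq C.
\]
So \eqref{eq:approximation} holds with $\eta=\eta_\gamma$ for both values of $\lambda$. As $sp+1>p-1$, Proposition~\ref{p:transfer} gives all the assertions about the exponent.

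Finally, an exponent $\alpha_0$ to which these assertions apply always exists. If $sp\geq p-1$, Theorem~\ref{t:GJS} provides an $sp$-admissible one. If $sp<p-1$, Proposition~\ref{p:tail} provides an $(sp+1)$-admissible one.
\end{proof}

\end{document}
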